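\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\codim{\operatorname{codim}}
\newcommand\dv{\operatorname{div}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cO{\mathcal O}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Notation}[Thm]{Notation}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal and almost minimal degree]{Classification of higher secant varieties of minimal and almost minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
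Choe and Kwak showed that a $q$-secant variety of minimal degree $\binom{e+q}{q}$ and codimension $e\geq2$ is determinantal, of scroll type or of Veronese type.

We extend their theorem in two directions. For $e=1$, the conclusion holds exactly when a general $(q-1)$-tangential projection is a quadric of rank at most four, with the single exception of cones over the Aronhold quartic. For $e\geq3$, we classify all $q$-secant varieties of degree less than $\binom{e+q}{q}+2\binom{e+q-1}{q-1}$. These include the del Pezzo higher secant varieties, so the result extends Fujita's classification of del Pezzo varieties of degree at least five. No smoothness or linear normality is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex, irreducible and reduced. Let $X\subset\PP^r$ be a nondegenerate projective variety, and let $S^q(X)$ be its \emph{$q$-secant variety}, the closure of the union of the spans of $q$ points of $X$. We put $e=\codim S^q(X)$ and assume $e\geq1$. The letter $Y$ denotes the image of $X$ under projection from the span of $q-1$ general tangent spaces. By Terracini's lemma, $Y$ also has codimension $e$.

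Ciliberto and Russo \cite[Theorem 4.2]{CR} proved that $\deg S^q(X)\geq\binom{e+q}{q}$, and they classified the curves and smooth surfaces attaining this \emph{minimal degree}. Choe and Kwak \cite[Theorem 1.1]{CK2} then obtained an analogue of the del Pezzo--Bertini classification in every dimension. Let us say that a $1$-generic matrix of linear forms \emph{presents} $S^q(X)$ if it has rank at most $1$ on $X$ and its $(q+1)$-minors generate the ideal of $S^q(X)$. Their theorem says that for $e\geq2$, a $q$-secant variety of minimal degree is presented by a $(q+1)\times(e+q)$ matrix (\emph{scroll type}) or, with $e=3$, by a symmetric matrix of size $q+2$ (\emph{Veronese type}).

They also observed that this fails for the Aronhold quartic $S^3(\nu_3(\PP^2))$, which has $e=1$ \cite[Remark 5.4]{CK2}. Our first result finds all the failures. We say that $S^q(X)$ is \emph{induced from} $X'$ if $X'$ is a linear projection of $X$ and $S^q(X)$ is the cone over $S^q(X')$, the vertex being possibly empty.

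\begin{Thm}\label{min}
Let $S^q(X)$ have minimal degree and any codimension $e\geq1$. Then it is of scroll type or of Veronese type, unless $e=1$ and either
\begin{enumerate}
\item $Y$ is a quadric of rank at least $5$; or
\item $q=3$ and $S^3(X)$ is induced from $\nu_3(\PP^2)$.
\end{enumerate}
In these two cases it is of neither type.
\end{Thm}

The next possible degree is the \emph{almost minimal degree}
$$
d(e,q)=\binom{e+q}{q}+\binom{e+q-1}{q-1},
$$
as shown in \cite{CK1}. That paper introduces \emph{del Pezzo $q$-secant varieties}, those of degree $d(e,q)$ and maximal sectional genus, and characterizes them by their syzygies. It treats curves, and asks for a classification already in the case of smooth surfaces. Known examples include the secant varieties of elliptic normal curves \cite{BH}, and $S^4(\nu_3(\PP^3))$ and $S^6(\nu_5(\PP^2))$, due to Furukawa and Han \cite{FH}. For $q=1$ the classification is the work of Fujita \cite{F1,F2}; see also Brodmann and Schenzel \cite{BS}.

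Our second result gives the classification for all $q$. A skew-symmetric matrix of linear forms \emph{presents} $S^q(X)$ if it has rank at most $2$ on $X$ and its $(2q+2)$-Pfaffians generate the ideal of $S^q(X)$. On a rational normal scroll, or on the projective bundle resolving it, $H$ and $F$ are the classes of a hyperplane and of a ruling.

\begin{Thm}\label{main}
Let $q\geq2$ and $e\geq3$. Suppose that
$$
\binom{e+q}{q}<\deg S^q(X)<\binom{e+q}{q}+2\binom{e+q-1}{q-1},
$$
or more generally that $\deg Y=e+2$. Then $S^q(X)$ is of one of the following types.
\begin{enumerate}
\item \emph{Projected type.} $X$ is the projection from a point of a variety in $\PP^{r+1}$ whose $q$-secant variety is of scroll type and codimension $e+1$.
\item \emph{Resultant type.} There are matrices of linear forms $M$, of size $(q+1)\times(e+q-1)$, and $Q$, symmetric of size $q+1$, such that $S^q(X)$ is the closure of the union of the linear spaces $\{aM=0,\ aQa^T=0\}$ for general $a\in\PP^q$.
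\item \emph{Elliptic type.} $S^q(X)$ is induced from an elliptic normal curve of degree $e+2q$.
\item \emph{Matrix type.} We have $e\leq6$, and $S^q(X)$ is presented by
\begin{enumerate}
\item for $e=3$, a skew-symmetric matrix of size $2q+3$;
\item for $e=4$, a square matrix of size $q+2$, or a skew-symmetric matrix $\left(\begin{smallmatrix}N&Q\\-Q&0\end{smallmatrix}\right)$ with blocks of size $q+2$;
\item for $e=5$, a $(q+2)\times(q+3)$ matrix whose first $q+2$ columns form a symmetric matrix;
\item for $e=6$, a symmetric matrix of size $q+3$, or the matrix of the multiplication $H^0(H-F)\otimes H^0(H)\to H^0(2H-F)$ on a smooth rational normal surface scroll of degree $q+2$.
\end{enumerate}
\item \emph{Quadric bundle type.} We have $e=4$, and $S^q(X)$ is induced from a divisor of class $2H-2qF$ on a four-dimensional rational normal scroll of degree $4q$.
\item \emph{Cubic type.} We have $e=4$, and $S^q(X)$ is induced from $\nu_3(\PP^3)$ with $q=4$, or from its tangential projection with $q=3$.
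\end{enumerate}
In types \textup{(2)--(6)} the degree of $S^q(X)$ is $d(e,q)$, and in types \textup{(3)--(6)} it is arithmetically Cohen--Macaulay.
\end{Thm}

Every entry occurs with $\deg Y=e+2$ (Examples \ref{ex1} and \ref{ex2}), and the types may overlap. Only the first three exist for $e\geq7$.

The proofs follow the idea of \cite{CK2} of gluing matrices attached to general projections. Here we glue along tangential projections only, and we glue spaces of rational functions. This treats minors and Pfaffians together and reduces the problem to a cocycle condition on three general points. The Aronhold quartic and the cubic type appear when permuting the centers of projection permutes the natural pencils of $Y$.

Section \ref{prelim} sets up notation and recalls the case $q=1$. Section \ref{matrices} develops the gluing and a criterion for a matrix to present $S^q(X)$. The theorems are proved in Section \ref{proofs}, and Section \ref{comments} says what remains open.

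\section{Preliminaries on higher secant varieties}\label{prelim}

\subsection{Generic points}

\begin{Notation}\phantom{.}
\begin{itemize}
\item $\widehat X$ is a smooth projective variety with a dominant rational map to $X$, and $K=\C(\widehat X)$. Points and divisors lie on $\widehat X$ unless we say otherwise. The linear forms give a subspace $V\subset K$, determined up to a factor in $K^*$.
\item For finite-dimensional subspaces of $K$, we write $AB$ for the span of the products, and $A\sim A'$ if $A'=\phi A$ with $\phi\in K^*$. Note that $\phi A=A\neq0$ forces $\phi\in\C$.
\item $k\subset\C$ is a countable algebraically closed field of definition, which we enlarge when convenient. A set $\zeta$ of $m$ points is \emph{generic} if, as a tuple, it lies on no proper $k$-subvariety of $\widehat X^m$. The algebraic closure of $k(\zeta)$ is $k_\zeta$. Unions are written $\zeta z$, $\zeta zw$, and are always assumed generic.
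\item $A(-\zeta)$ and $A(-2\zeta)$ consist of the elements of $A$ vanishing, respectively vanishing doubly, on $\zeta$. The space $V(-2\zeta)$ defines the tangential projection $X_\zeta$, and $V(-z)$ defines the inner projection $X^z$.
\item The letters $\eta,\xi,\theta$ denote generic sets of $q-2$, $q-1$, $q$ points. Thus $Y=X_\xi$, and we put $Z=X_\theta$. By Terracini's lemma $\dim V(-2\theta)=e$.
\item To \emph{pass to $X_\zeta$} is to replace $V,k,q$ by $V(-2\zeta),k_\zeta,q-|\zeta|$.
\end{itemize}
\end{Notation}

The following standard facts are used throughout. The group $\Aut(\C/k)$ is transitive on generic tuples, so a statement about data over $k$ holds for all generic tuples once it holds for one. The fields $k_{\zeta z}$ and $k_{\zeta w}$ are linearly disjoint over $k_\zeta$. A matrix or function attached to $X_\zeta$ can be chosen over $k_\zeta$, by the Nullstellensatz. The spaces $A(-\zeta)$ span $A$ if $|\zeta|<\dim A$. Finally, there is the \emph{exchange principle}: if objects indexed by generic sets always satisfy $O_{\zeta z}=O_{\zeta w}$, then they are all equal. Indeed, two generic sets can both be changed, one point at a time, into a third that is generic over their union.

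Let $\Pi=\langle a,ta\rangle$ be a pencil defined over $k_\zeta$. We write $G(\Pi,w)$ for the zero divisor of $t-t(w)$. It is reduced and its components are conjugate over $k_\zeta$. They are exactly the components of the divisor of a generator of $\Pi(-w)$ that are not defined over $k_\zeta$. One of them, $P(\Pi,w)$, contains $w$. It is defined over $k_\zeta(w)$. It is also defined over the algebraic closure of $k_\zeta(t(w))$, and $w$ is a generic point of it over that field.

\subsection{A degree bound}

By \cite[Theorem 3.1]{CR}, the cone over $S^{q-1}(X_z)$ with vertex $\mathbb T_zX$ is a component of the tangent cone to $S^q(X)$ at $z$. Hence
\begin{equation}\label{pascal}
\deg S^q(X)\geq\deg S^q(X^z)+\deg S^{q-1}(X_z).
\end{equation}
Recall also that no nonzero form of degree at most $q$ vanishes on $S^q(X)$. The next lemma is a variant of the bounds in \cite{CR,CK1}.

\begin{Lem}\label{degree}
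If $\deg Y=e+1+\Delta$, then $\deg S^q(X)\geq\binom{e+q}{q}+\Delta\binom{e+q-1}{q-1}$.
\end{Lem}

\begin{proof}
The case $q=1$ is trivial. For $e\geq2$, a general inner projection of $Y$ is birational and has the same $\Delta$, so induction and \eqref{pascal} reduce us to $e=1$. Let $f$ and $g$ define $S^q(X)$ and $S^{q-1}(X_z)$, and let $\nu(f)$ be the degree of $f$ in the direction of a general point of $X$. The leading coefficient of $f$ in the direction $z$ is divisible by $g$. So $\deg f\geq\nu(f)+\deg g$, and using the direction of a second general point, $\nu(f)\geq\nu(g)$. For $q=1$ we have $\nu=\Delta+1$. Thus $\deg f\geq1+q(\Delta+1)$.
\end{proof}

\subsection{Varieties of almost minimal degree}

Suppose that $\deg Y=e+2$ and $e\geq3$. By \cite[Theorems 1.2 and 1.3]{BS}, there are two possibilities. Either $Y$ is the projection of a rational normal scroll, its normalization, from a point outside that scroll. Or $Y$ is a \emph{normal del Pezzo variety}, that is, normal and arithmetically Gorenstein; it is then cut out by quadrics.

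Three sextic threefolds need names. They are the twisted cubics over the algebras $R$ below; compare \cite{PR}. For $u=(u_1,u_2,u_3)\in R$ put $u^\#=(\det u)\,u^{-1}$.
$$
\begin{array}{c|c|c|c}
R&u^\#&\det u&(\chi,\vartheta)\\ \hline
\C^3&(u_2u_3,\,u_1u_3,\,u_1u_2)&u_1u_2u_3&(u_1,u_2u_3)\text{ and permutations}\\
\C\times\C[\epsilon]/\epsilon^2&(u_2^2,\,u_1u_2,\,-u_1u_3)&u_1u_2^2&(u_1,u_2^2),\ (u_2,u_1u_3)\\
\C[\epsilon]/\epsilon^3&(u_1^2,\,-u_1u_2,\,u_2^2-u_1u_3)&u_1^3&(u_1,u_2^2)
\end{array}
$$
Let $Y_R\subset\PP^7$ be defined by $V_R=\langle1,u,u^\#,\det u\rangle$. Translations and inversion preserve $V_R$ up to a factor. The tangential projection at $u_0$ is the birational map $u\mapsto(u-u_0)^{-1}$ to $R\subset\PP^3$, and it sends the exceptional divisor over $u_0$ onto the plane at infinity.

The last column lists the characters $\chi\colon R\to\C$, each with a quadratic form $\vartheta$ in the other two coordinates $y=(y_1,y_2)$. The table shows:
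\begin{enumerate}
\item[(R1)] Over $\C[\chi]$, the space $V_R$ generates the free module on $1,y_1,y_2,\vartheta(y)$. Some coordinate of $u^\#$ equals $\pm\vartheta(y)$ modulo $\chi$.
\item[(R2)] If $\vartheta'$ is a binary quadratic form and $\chi(u^\#)$ divides $\vartheta'(y(u^\#))$, then $\vartheta'\in\C\vartheta$.
\end{enumerate}

The following is essentially due to Fujita \cite{F1,F2}. We derive the form we need.

\begin{Prop}\label{dP}
Let $Y$ be a normal del Pezzo variety with $e\geq3$. Write it as a cone over a variety $Y_0$ that is not a cone, and assume $n=\dim Y_0\geq2$. Let $Z$ be its tangential projection at a general point $w$.
\begin{enumerate}
\item $Y$ is not covered by linear divisors, $Y\cap\mathbb T_wY$ contains no divisor of $Y$, and $\dim Z\geq2$.
\item If $e=4$, then $Z$ is a quadric surface or $Y_0$ is some $Y_R$.
\item If $e\geq5$, the space of linear forms on $Y_0$ is $AB$, where either
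\begin{enumerate}
\item $B$ is the space of linear forms on $\PP^3$ or on a quadric surface, and $A$ is a hyperplane of $B$ $(e=5)$ or $A=B$ $(e=6)$; or
\item $A$ is the space of linear forms on $\PP^2$, and $B$ consists of the conics through a point $(e=6)$ or of all conics $(e=7)$.
\end{enumerate}
\end{enumerate}
\end{Prop}

\begin{proof}
A general surface section is a del Pezzo surface with rational double points or an elliptic cone \cite{HW}. In the second case the points of multiplicity $\deg Y$, which are vertices, have codimension $2$ in $Y$, so $n=1$. Thus the section has finitely many lines, and by Severi's theorem \cite{Se} its general tangential projection is a surface. Since $Y$ is cut out by quadrics, $Y\cap\mathbb T_wY$ is a union of lines through $w$. This gives (1).

For $n=2$, part (2) holds as $\deg Z\leq6-4$, and (3) is the list of del Pezzo surfaces of degree $7$, $8$, $9$. For $Y_0$ smooth and $n\geq3$, both follow from Fujita's list \cite[(8.11)]{F2}: $(\PP^1)^3$, $\PP^2\times\PP^2$ and its hyperplane section, $\nu_2(\PP^3)$ and its inner projection.

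Let $n\geq3$ and $p\in Y_0$ be singular. The projection from $p$ has degree at most $e$, which is minimal. So $Y_0$ is a divisor on a cone of minimal degree $e$. If this is a cone over the Veronese surface, then $e=4$ and $Z$ lies on a quadric cone. Otherwise it is a scroll $S(a_0,\dots,a_n)$ with $a_0\geq\dots\geq a_n=0$. The rulings meet $Y_0$ in quadrics, because $Y_0$ is cut out by quadrics and has elliptic curve sections. So $Y_0$ has class $2H+(2-e)F$ and an equation $f=\sum c_{ij}(s,t)y_iy_j$ with $\deg c_{ij}=a_i+a_j+2-e$.

As $f$ is irreducible, $2a_1\geq e-2$. As $Y_0$ is not a cone, the derivatives $\partial f/\partial y_j$ with $a_j=0$ are linearly independent; in particular $a_0\geq e-2$. The positive $a_i$ are therefore $(e-1,1)$, $(e-2,2)$ or $(e-2,1,1)$, and these two conditions force $e=4$ and $n=3$. After a change of the $y_i$, the equation is respectively
$$
y_1^2+y_0(sy_2+ty_3),\qquad y_0y_2+y_1y_3,\qquad y_0y_3+f'(y_1,y_2).
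$$
Put $s=y_0=1$. The first two give $Y_R$ for the two nonreduced algebras. The third gives $\langle1,t,y_1,y_2,t^2,ty_1,ty_2,f'\rangle$, whose tangential projection $(t^2:ty_1:ty_2:f')$ is a quadric.
\end{proof}

\begin{Lem}\label{cone}
Suppose that $Y$ is a cone over a variety $Y_0$ whose general tangential projection is birational. Then $S^q(X)$ is induced from a variety $X'$ whose general $(q-1)$-tangential projection is a birational map onto $Y_0$.
\end{Lem}

\begin{proof}
Let $V_\xi\subset V(-2\xi)$ define $Y_0$, and let $K_\xi$ be the field generated by its ratios. As $V_\xi(-2w)=V(-2\xi w)$, the field $K_\xi$ and the line $K_\xi V_\xi$ are determined by $V(-2\xi w)$. By the exchange principle they do not depend on $\xi$. So $V'=\sum V_\xi$ defines a variety $X'$ with function field $K_\xi$. We have $V'(-2\theta)=V(-2\theta)$. Hence $\codim S^q(X')=e$, and $V'(-2\xi)=V_\xi$ by counting dimensions.
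\end{proof}

\section{Linear matrices and tangential projections}\label{matrices}

A \emph{pair} $M=(A,B)$ of subspaces of $K$ with $AB\subset V$ gives a $1$-generic matrix of linear forms of rank one on $X$, and every such matrix arises in this way. We write $M\sim M'$ if $M'=(\phi A,\phi^{-1}B)$, and put $M^T=(B,A)$ and $M(-\zeta)=(A(-\zeta),B(-\zeta))$. In the same way, a subspace $\cA\subset K^2$ with $\cA\wedge\cA\subset V$ gives a skew-symmetric matrix of rank at most two on $X$; compare \cite{LO}. A pair is the special case $\cA=A\oplus B$, in which the $(2q+2)$-Pfaffians are the $(q+1)$-minors.

If $\cA(-z)$ spans $K^2$ over $K$, then $\cA=\cA(-z)+\cA(-w)$. So $\cA(-zw)\wedge\cA$ lies in the sum of $\cA(-z)\wedge\cA(-z)$ and $\cA(-w)\wedge\cA(-w)$. If moreover the spaces $\cA(-zw)$ span $\cA$, then
\begin{equation}\label{wedge}
\cA\wedge\cA=\sum_z\cA(-z)\wedge\cA(-z).
\end{equation}

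\subsection{Gluing}

We use three groups $\cG\subset\mathrm{GL}_2(K)$, each with a normal subgroup $\cC$.
\begin{itemize}
\item \emph{Split:} $\cG=\{\operatorname{diag}(\phi,\phi^{-1})\}$, and $\cC$ is given by $\phi\in\C^*$.
\item \emph{Symplectic:} $\cG=\mathrm{SL}_2(K)$ and $\cC=\{\pm1\}$.
\item \emph{Triangular:} $\cG$ consists of the maps $(f,f')\mapsto(f,\psi f+cf')$ with $\psi\in K$ and $c\in\C^*$, and $\cC$ is given by $\psi\in\C$ and $c=1$.
\end{itemize}

\begin{Prop}[Gluing]\label{glue}
For each generic set $\sigma$ of $m$ points, let $\cA_\sigma\subset K^2$ be a $\cC$-stable subspace of dimension $n$ defined over $k_\sigma$. Assume the following, where $|\zeta|=m-1$.
\begin{enumerate}
\item[(G1)] $\cA_\sigma(-w)$ spans $K^2$ over $K$, and its stabilizer in $\cG$ is $\cC$.
\item[(G2)] $\cA_{\zeta z}(-w)=g_{zw}\cA_{\zeta w}(-z)$ for some $g_{zw}\in\cG$, chosen over $k_{\zeta zw}$.
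\item[(G3)] $g_{zw}g_{wy}g_{yz}\in\cC$.
\end{enumerate}
Then there is a subspace $\cA$ of dimension $n+2m$ with $\cA(-\sigma)\in\cG\cA_\sigma$ and $\cA\wedge\cA=\sum\cA_\sigma\wedge\cA_\sigma$.

The product in \textup{(G3)} always preserves $\cA_{\zeta z}(-wy)$. So \textup{(G3)} is automatic if this space has stabilizer $\cC$, and in the split case if it is nonzero.
\end{Prop}

\begin{proof}
The last assertion holds because $g_{zw}$ is regular and invertible at $y$.

Choose generic points $o,o',o''$. Fix $\zeta$ and put $\cA'_z=g_{oz}\cA_{\zeta z}$. By (G3), $\cA'_z(-w)=\cA'_w(-z)$. Hence $\cA_\zeta=\cA'_{o'}+\cA'_{o''}$ has dimension at most $n+2$. By (G1),
$$
\cA'_z=\cA'_z(-o')+\cA'_z(-o'')\subset\cA_\zeta(-z).
$$
The right side has codimension $2$ in $\cA_\zeta$, so equality holds and $\dim\cA_\zeta=n+2$. Formula \eqref{wedge} applies to $\cA_\zeta$, and elements of $\cG$ have constant determinant.

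Now adjoin $o,o',o''$ to $k$. The spaces $\cA_\zeta$ satisfy (G2) for $m-1$. They satisfy (G1), since an element stabilizing $\cA_\sigma$ stabilizes $\cA_\sigma(-y)$ for a generic $y$ where it is invertible. They satisfy (G3) by the last assertion. We conclude by induction on $m$.
\end{proof}

\begin{Lem}\label{incl}
Let $A,B\subset K$ be defined over $k$, and $m\leq\dim A-2$. Suppose that $\psi_\sigma A(-\sigma)\subset B(-\sigma)$ with $\psi_\sigma\neq0$ for generic sets of $m$ points. Suppose also that for sets of $m+1$ points such a function is unique up to a constant, as is the case if $\dim A=\dim B$. Then $\psi=\psi_\sigma$ is independent of $\sigma$ up to constants, and $\psi A\subset B$.
\end{Lem}

\begin{proof}
Both $\psi_{\zeta z}$ and $\psi_{\zeta w}$ serve for $\zeta zw$, so the exchange principle applies. The spaces $A(-\sigma)$ span $A$.
\end{proof}

Call a prime divisor \emph{mixed} if it is defined over neither $k_z$ nor $k_w$.

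\begin{Lem}\label{pencil}
Let $A_z$ be pencils defined over $k_z$, forming an $\Aut(\C/k)$-equivariant family up to $\sim$. Write $A_z(-w)=\phi_{zw}A_w(-z)$. If $G(A_z,w)$ and $G(A_w,z)$ have the same mixed components, then $\phi_{zw}\phi_{wy}\phi_{yz}$ is constant.
\end{Lem}

\begin{proof}
A generator of $A_z(-w)$ has divisor $\Phi_z+G(A_z,w)$, with $\Phi_z$ independent of $w$. The part $N_w$ of $G(A_z,w)$ consisting of components defined over $k_w$ is independent of $z$, by equivariance. So $\dv\phi_{zw}=(\Phi_z-N_z)-(\Phi_w-N_w)$.
\end{proof}

\subsection{Determinantal and Pfaffian presentations}

In this subsection $\deg Y=e+2$. Call a space $W$ of forms of degree $q+1$ \emph{good} for $S^q(X)$ if it generates the ideal of $S^q(X)$, and $S^q(X)$ is arithmetically Cohen--Macaulay of degree $d(e,q)$. For $q=0$ this means $W=V$, with $d(e,0)=1$. Let $\partial_z$ be the derivative in the direction $z$. The next lemma uses partial elimination, as in \cite{CK1}.

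\begin{Lem}\label{link}
Let $e\geq3$, and let $W$ be a space of forms of degree $q+1$ vanishing on $S^q(X)$. If $W$ contains a good space for $S^q(X^z)$, and $\partial_zW$ contains a good space for $S^{q-1}(X_z)$, then $W$ is good.
\end{Lem}

\begin{proof}
Take $z=(1:0:\dots:0)$. Let $I,I',I''$ be the ideals generated in the polynomial ring $\mathsf S$ by those of $S^q(X)$, $S^q(X^z)$, $S^{q-1}(X_z)$. By the statement on tangent cones, the leading coefficient in $x_0$ of an element of $I$ lies in $I''$. So $I'\subset I''$, and elements of $W$ have degree at most one in $x_0$. Their initial forms generate an ideal containing $J=I'+x_0I''$. The exact sequence
$$
0\to(\mathsf S/I'')(-1)\xrightarrow{x_0}\mathsf S/J\to\mathsf S/(I',x_0)\to0
$$
shows that $\mathsf S/J$ is Cohen--Macaulay of codimension $e$ and degree $d(e,q-1)+d(e-1,q)=d(e,q)$. The initial ideal of $I$ contains $J$ and has codimension $e$. Its degree is at least $d(e,q)$ by Lemma \ref{degree}, so it equals $J$. The lemma follows.
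\end{proof}

\begin{Prop}\label{present}
Let $\cA\subset K^2$ have dimension $2q+e$ with $\cA\wedge\cA\subset V$. Suppose that $\cB=\cA(-\theta)$ has dimension $e$ and $\cB\wedge\cB=V(-2\theta)$. Assume one of the following:
\begin{enumerate}
\item $e=3$;
\item $e=4$, and $\cB$ has a basis $(a,a'),(b,b'),(0,a),(0,b)$;
\item $4\leq e\leq6$, and $\cA$ is a pair such that $\cB$ presents $Z$, a smooth surface of minimal degree.
\end{enumerate}
Then the span $W(\cA)$ of the $(2q+2)$-Pfaffians is good for $S^q(X)$.
\end{Prop}

\begin{proof}
We use induction on $e$ and $q$, the case $q=0$ being trivial. In a basis of $\cA$ extending one of $\cA(-z)$, only one entry above the diagonal is nonzero at $z$. So $\partial_zW(\cA)=W(\cA(-z))$, which is good by induction. By Lemma \ref{link} it remains to treat $X^z$.

For a nonzero linear form $\lambda$ on $\C^2$, let $\cA_\lambda=\{v\in\cA:\lambda(v(z))=0\}$. Then $\cA_\lambda\wedge\cA_\lambda\subset V(-z)$ and $\cA_\lambda(-\theta)=\cB_\lambda$.

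In case (1), take the Pfaffians of $\cA_\lambda$ for two independent forms $\lambda$. Their derivatives along $\theta$ span the distinct lines $\cB_\lambda\wedge\cB_\lambda$, so they are independent. They are irreducible, having the least possible degree in the ideal of $S^q(X^z)$. Their complete intersection has degree $(q+1)^2=d(2,q)$, so it is $S^q(X^z)$ by Lemma \ref{degree}.

For $e=4$ and general $\lambda$, case (1) applies to $\cA_\lambda$. Indeed, in case (2) we may assume that $a,a'$ vanish at $z$, and then $\cB_\lambda\wedge\cB_\lambda=\langle a^2,ab,ab'-a'b\rangle$. In case (3), $\cB_\lambda$ has a basis $(a_1,0),(0,b_1),(a_0,b_0)$, and $a_1b_1,a_1b_0,a_0b_1$ are independent.

For $e=5,6$, write $\cA=A\oplus B$ with $\dim A\leq\dim B$. Then $A\oplus B(-z)$ satisfies (3) for $X^z$, since a general inner projection of $Z$ is again smooth.
\end{proof}

\begin{Ex}\label{ex1}
The following have $\deg Y=e+2$. In each family a general tangential projection replaces $q$ by $q-1$, and the member with $q=1$ has degree $e+2$.
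\begin{itemize}
\item Type (1): the projection of a rational normal curve of degree $e+2q$ from a general point.
\item Type (2): the variety of pairs $(M,Q)=(xy^T,\,xx'^T+x'x^T)$ with $x,x'\in\C^{q+1}$ and $y\in\C^{e+q-1}$.
\item Type (3): an elliptic normal curve of degree $e+2q$.
\item Type (4): the Grassmannian $G(2,2q+3)$; the Segre variety $\PP^{q+1}\times\PP^{q+1}$; the variety of pairs $(Q,N)=(xx^T,\,xx'^T-x'x^T)$ with $x,x'\in\C^{q+2}$; an inner projection of $\nu_2(\PP^{q+2})$; the variety $\nu_2(\PP^{q+2})$; and a smooth surface scroll of degree $q+2$ embedded by $|2H-F|$.
\end{itemize}
For type (6), the cubics singular at three coordinate points of $\PP^3$ define $(\PP^1)^3\subset\PP^7$.
\end{Ex}

\begin{Ex}\label{ex2}
Let $P_j$ be the space of polynomials in $t$ of degree at most $j$, and put
$$
V_{a,b,c}=P_a+P_by_1+\dots+P_by_m+P_c(y_1^2+\dots+y_m^2).
$$
If $a\geq b\geq c$, this space is translation invariant, and its tangential projection at the origin is $V_{a-2,b-1,c}$ in the variables $t,y_i/t$. Inversion in $y$ exchanges $a$ and $c$. So tangential projection lowers $j$ by one and exchanges the series $V_{j,j,j}$ and $V_{j+1,j,j-1}$.

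For every $q$, one of these spaces has $Y$ given by $V_{1,1,1}$. With $m=2$ this is $(\PP^1)^3$, and we get type (5). Another has $Y$ given by $V_{0,0,0}$, a quadric of rank $m+2$. Its $q$-secant variety has minimal degree by \cite[Theorem 1.4]{CK1}, so case (1) of Theorem \ref{min} occurs for every $q$ and every rank.
\end{Ex}

\section{Proofs of the main theorems}\label{proofs}

We use the fact that a scroll of codimension at least $2$, a Veronese surface and a conic have unique presentations of the respective sizes; see \cite[Proposition 4.1]{CK2}. A quadric of rank $4$ has two, transposed to each other, and their two pencils are its \emph{rulings}.

\subsection{Minimal degree}

\begin{Prop}\label{lift}
Suppose that $\deg Y=e+1$, and that $Y$ is not a quadric of rank at least $5$. Then one of the following holds.
\begin{enumerate}
\item There is a pair $M=(A,B)$ with $AB\subset V$ such that $M(-\xi)$ presents $Y$. If $Y$ is a quadric of rank $3$ or a cone over the Veronese surface, then $A\sim B$.
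\item $Y$ is a quadric of rank $4$, $q=3$, and $V\supset uA^3$, where $u\in K^*$ and $A$ defines a dominant map to $\PP^2$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $M_\xi=(A_\xi,B_\xi)$ present $Y$. Condition (G1) is clear. Condition (G2) holds because $M_\xi(-w)$ is the row of a basis of $V(-2\xi w)$ or, in the Veronese case, the presentation of the conic $Z$. For $e\geq2$, (G3) is automatic. For a quadric of rank $3$ we have $B_\xi=u_\xi A_\xi$, so the factor $\phi_{zw}$ in (G2) satisfies $\phi_{zw}^2\in\C u_{\eta w}/u_{\eta z}$, and (G3) follows. In these cases Proposition \ref{glue} and Lemma \ref{incl} give (1).

From now on $Y$ is a quadric of rank $4$. Generic fibers of its two rulings have no common component on $\widehat X$.

\smallskip
\emph{Step 1: the case $q=2$.} Let $h$ span $V(-2zw)$. The components of $\dv h$ not defined over $k_z$ are those of $G(\Pi_1,w)+G(\Pi_2,w)$, where the $\Pi_i$ are the rulings of $X_z$. The same holds with $z$ and $w$ exchanged. Let $P=P(\Pi_i,w)$, and let $k_P$ be the algebraic closure of its field of definition over $k$. Then $w$ is generic on $P$ over $k_Pk_z$. We claim that either
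\begin{enumerate}
\item[(a)] $P$ is defined over $k(w)$; or
\item[(b)] $P$ is defined over $k(z,w)$, and $(z,w)$ is generic on $P\times P$ over $k_P$.
\end{enumerate}

If $P$ is defined over $k_w$, it is defined over $k_w\cap k_z(w)=k(w)$. Otherwise it is a component of $G(\Pi',z)$ for a ruling $\Pi'$ of $X_w$. Then $P'=P(\Pi',z)$ is conjugate to $P$ over $k_w$, so $w\in P'$. The field $k_P$ adds one to the transcendence degree of each of $k_z$ and $k_w$. Since $w\in P$, it is not algebraically independent of $k_w$, so it has transcendence degree at least $2$ over $k$. Hence it is not algebraically independent of $k_z$, and the locus of $z$ over $k_P$ is a proper subvariety. This locus contains $P'$, which is the locus of $z$ over a larger field, so it equals $P'$. Thus $P'$ is defined over $k_P$ and contains the generic point $w$ of $P$. So $P=P'$, and $P$ is defined over $k_z(w)\cap k_w(z)=k(z,w)$. This proves the claim.

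It follows that $P(\Pi_1,w)$ and $P(\Pi_2,w)$ are not conjugate over $k$. Indeed, an automorphism carrying one to the other can be chosen to fix $w$, and to fix $(z,w)$ if both satisfy (b). The two divisors would then be equal. So two conjugacy classes of divisors label the rulings, for all $z$ at once. Let $A_z$ be the ruling with the first label. The mixed components of $G(A_z,w)$ are the mixed components of $\dv h$ in the first class, and this description is symmetric in $z,w$. Lemma \ref{pencil} gives (G3), and (1) follows.

\smallskip
\emph{Step 2: induction on $q\geq3$.} First, (2) cannot hold for $X_z$. Otherwise $q=4$; write $\xi=\{z_1,z_2,z_3\}$ and $V(-2z_3)\supset uA^3$. The rulings of $Y$ are $A(-z_1)$ and $A(-z_2)$. So exactly one ruling is defined over $k_{z_1z_3}$, and exactly the other over $k_{z_2z_3}$. By symmetry $Y$ would have three distinct rulings.

Thus $X_z$ has a pair $M_z$ as in (1). By Lemma \ref{incl}, such a pair is unique up to $\sim$ and transposition, and it is not equivalent to its transpose. Fix a generic point $o$, choose the transposition so that $M_z(-o)\sim M_o(-z)$, and adjoin $o$ to $k$. The family $M_z$ is now equivariant. Hence one of
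$$
M_z(-w)\sim M_w(-z),\qquad M_z(-w)\sim M_w(-z)^T
$$
holds for all generic $z,w$. In the first case we glue and get (1). If $q\geq4$, the second is impossible, since imposing vanishing at $o$ would give $M_o(-zw)\sim M_o(-zw)^T$.

\smallskip
\emph{Step 3: the exception.} Let $q=3$ and $A_z(-w)\sim B_w(-z)$. Write $G(z,w,y)=G(A_z(-w),y)$, and consider its components defined over none of $k_{zw},k_{zy},k_{wy}$. This set is symmetric in $w,y$, being read from $A_z(-wy)$, and symmetric in $z,y$, being read from $B_w(-zy)$. So it is symmetric in $z,w$. But $G(w,z,y)$ is a fiber of the other ruling, so the set is empty.

After transposing all $M_z$ if necessary, $P=P(A_z(-w),y)$ is therefore defined over $k_{wy}$, and so is independent of $z$. It is not defined over $k_y$, or it would belong to both rulings. All the pencils $B_w(-z)$ contract $P$, so $B_w$ maps $\widehat X$ onto a curve. On the other hand $A_z$ is dominant, for otherwise $P$ would be defined over $k_{zy}\cap k_{wy}=k_y$. By Bertini's theorem, $P$ is the whole moving part of a generic member of $A_z$. Hence $A_z\sim A$ is independent of $z$.

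The pencil $B_w(-z)\sim A(-w)$ has irreducible general fibers. So the plane curve defined by $B_w$ projects birationally from a general point of itself. It is a conic, and $M_z\sim(A,u_zA(-z)^2)$. Then $V(-2zw)\supset u_zA(-z)A(-w)A(-zw)$, and this space of entries is symmetric in $z,w$. So $u_z=u$ up to constants, and $V\supset u\sum_zA\cdot A(-z)^2=uA^3$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{min}]
By Lemma \ref{degree}, $\deg Y=e+1$. In case (1) of Proposition \ref{lift}, the matrix has size $(q+1)\times(e+q)$, or is symmetric of size $q+2$ with $e=3$. Its $(q+1)$-minors define an arithmetically Cohen--Macaulay scheme of codimension $e$ and degree $\binom{e+q}{q}$ \cite[Theorem 3.4]{CK2}, which must be $S^q(X)$. In case (2), $X$ projects onto $\nu_3(\PP^2)$, so $S^3(X)$ is the cone over the Aronhold quartic.

Conversely, that quartic is not the determinant of a matrix of linear forms \cite[Remark 5.4]{CK2}, so neither is a cone over it. If $e=1$ and $M$ presents $S^q(X)$, then $Y$ is defined by $\det M(-\xi)$ and has rank at most $4$.
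\end{proof}

The same argument shows that if $e\geq2$ and $\deg Y=e+1$, then $S^q(X)$ has minimal degree. By Lemma \ref{degree}, the inequalities of Theorem \ref{main} thus imply $\deg Y=e+2$. \emph{For the rest of this section, $q\geq2$, $e\geq3$ and $\deg Y=e+2$.}

\subsection{Projections of scrolls}

\begin{Prop}\label{proj}
If $Y$ is the projection of a scroll $\widetilde Y$ from a point $p\notin\widetilde Y$, then $S^q(X)$ is of projected type, or of resultant type and degree $d(e,q)$.
\end{Prop}

\begin{proof}
Let $(A_\xi,B_\xi)$, of size $2\times(e+2)$, present $\widetilde Y$. Evaluation at $p$ is a pairing $A_\xi\times B_\xi\to\C$ of rank $2$. Its kernel $B'_\xi\subset B_\xi$ has dimension $e$, and $A_\xi B'_\xi\subset V$. If $a$ spans $A_\xi(-w)$, then
$$
V(-2\xi w)=aU_{\xi,w},\qquad U_{\xi,w}=a^\perp(-w)\subset B_\xi(-w).
$$
The spaces $U_{\xi,w}$ span $B_\xi$, and $U_{\xi,w}\cap U_{\xi,y}=B'_\xi(-wy)$.

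\smallskip
\emph{Step 1: fixed components.} Suppose that $U_{\xi,w}$ vanishes on a prime divisor $D$ of $\widetilde Y$ not defined over $k_\xi$. We show that $D$ is the ruling through $w$. Let $T\subset\PP^{e+1}$ be the image of $\widetilde Y$ under $B_\xi$. The image of $D$ has codimension at most one in $T$ and lies in a line through the image of $w$. So $\dim T\leq2$, and $\widetilde Y$ is a cone over a smooth scroll that maps birationally onto $T$.

If $\dim T=2$, then $T$ is a scroll of degree $e\geq3$, and the only line of $T$ through a general point is the ruling. If $\dim T=1$, then $\widetilde Y$ is a cone over a rational normal curve of degree $e+2\geq5$, and $D$ lies over a point $w'$. If $w'\neq w$, the image of $p$ lies in the plane spanned by $2w+w'$. It also lies in an independent conjugate of this plane. This is impossible, as divisors of degree $6$ on the curve are linearly independent.

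\smallskip
\emph{Step 2: a dichotomy.} Pass to $X_\eta$. By Step 1, the mixed components of $G(A_z,w)$ are the mixed fixed components of $V(-2zw)$. So Lemma \ref{pencil} applies. After rescaling $(A_z,B_z)$ by $\phi_{oz}$, for a fixed generic $o$, we have $A_z(-w)=A_w(-z)$ and hence $U_{z,w}=U_{w,z}$. In particular $B_z=\sum_wU_{z,w}$ vanishes at $z$, so
$$
U_{z,w}\subset B_z\cap B_w\subset B_z(-w).
$$
The outer spaces have dimensions $e$ and $e+1$. Thus either $B_z(-w)=B_w(-z)$, or $B_z\cap B_w=U_{z,w}$. In the second case $B'_z(-wy)=B_z\cap B_w\cap B_y$ is symmetric. Summing over $y$, which is possible as $e\geq3$, gives $B'_z(-w)=B'_w(-z)$. The same alternative holds for all generic $\eta zw$. We now return to $X$.

\smallskip
\emph{Step 3: the first alternative.} The pairs $(A_\xi,B_\xi)$ glue to a pair $(A,B)$ of size $(q+1)\times(e+q+1)$. Evaluation at $p$ is nonzero on $A_\xi(-w)B_\xi(-w)$, so $V+A_\xi B_\xi=V+A(-\xi w)B(-\xi w)$. By the exchange principle this space is independent of $\xi$. Hence $\widetilde V=V+AB$ has dimension at most $\dim V+1$. The $q$-secant variety defined by $\widetilde V$ has codimension at least $e+1$, since the maximal minors of $(A,B)$ vanish on it. So $\widetilde V\neq V$, the codimension is $e+1$, and $S^q(X)$ is of projected type.

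\smallskip
\emph{Step 4: the second alternative.} The pairs $(A_\xi,B'_\xi)$ glue to $(A,B')$, of size $(q+1)\times(e+q-1)$, with $AB'\subset V$. Rescale so that $A_\xi=A(-\xi)$. Let $a_\theta$ span $A(-\theta)$, and put $U_\theta=V(-2\theta)/a_\theta$. This space vanishes on $\theta$. So $B_\xi$ vanishes on $\xi$, and $(B_\xi+B')(-\xi)=B_\xi$. Let bars denote images in $K/B'$. Then $\dim\overline U_\theta=1$ and $\dim\overline B_\xi=2$. Moreover $\overline B_{\eta z}\neq\overline B_{\eta w}$, since the first alternative fails.

We construct, by descending induction on $|\zeta|\leq q-1$, a linear map $\beta_\zeta\colon A(-\zeta)\to K/B'$ such that $\beta_\zeta(a_\theta)$ spans $\overline U_\theta$ for generic $\theta\supset\zeta$. Such a map has rank at least $2$, so it is unique up to a scalar. For $|\zeta|=q-1$ it is given by $a\mapsto a^\perp/B'_\zeta$. For smaller $\zeta$, scale $\beta_{\zeta z}$ and $\beta_{\zeta w}$ to agree on $A(-\zeta zw)$, and let $\beta$ be their common extension to $A(-\zeta)$.

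If $|\zeta|=q-2$, then $\beta$ is injective and $\overline B_{\zeta y}=\overline U_{\zeta yz}+\overline U_{\zeta yw}=\beta(A(-\zeta y))$. Hence $\overline U_{\zeta yx}=\overline B_{\zeta y}\cap\overline B_{\zeta x}=\beta(A(-\zeta yx))$, as required. If $|\zeta|<q-2$, then $\beta_{\zeta y}$ is proportional to $\beta$ on $A(-\zeta yz)$ and on $A(-\zeta yw)$. The two constants agree, as $\beta\neq0$ on $A(-\zeta yzw)$. So $\beta$ again has the required property.

Lift $\beta_\emptyset$ to a linear map $\beta\colon A\to K$. Then $a\beta(a)\in V$ for all $a=a_\theta$, and so for all $a\in A$. This quadratic map is $Q$, and $M=(A,B')$. For $a=a_\theta$, the $e+q$ independent linear forms $aB'$ and $a\beta(a)$ vanish on $\theta$. The linear spaces they define sweep out an irreducible variety of codimension at least $e$, which is therefore $S^q(X)$. Intersect with a general $\PP^e$. B\'ezout's theorem on $\PP^q\times\PP^e$ gives
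$$
\deg S^q(X)\leq\binom{e+q-1}{q}+2\binom{e+q-1}{q-1}=d(e,q),
$$
and Lemma \ref{degree} gives equality.
\end{proof}

\subsection{Normal del Pezzo varieties}

Now $Y$ is a normal del Pezzo variety, and $Y_0$ is as in Proposition \ref{dP}.

\begin{Prop}\label{ell}
If $Y_0$ is a curve, then $S^q(X)$ is of elliptic type.
\end{Prop}

\begin{proof}
By Lemma \ref{cone} we may assume that $\widehat X$ is an elliptic curve and $V(-2\xi)=H^0(D_\xi)$, with $\deg D_\xi=e+2$. The space $V(-2\eta zw)$ determines the divisor $D_{\eta z}-2w=D_{\eta w}-2z$. So $D=D_\xi+2\xi$ is independent of $\xi$. Then $V\supset\sum H^0(D-2\xi)=H^0(D)$, and both have dimension $e+2q$.
\end{proof}

\begin{Prop}\label{mat}
If $Y_0$ is neither a curve nor some $Y_R$, then $S^q(X)$ is of matrix type, and arithmetically Cohen--Macaulay of degree $d(e,q)$.
\end{Prop}

\begin{proof}
In each case we construct a space $\cA$ to which Proposition \ref{present} applies.

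\smallskip
\emph{The case $e=3$.} By \cite{BE}, the ideal of $Y$ is generated by the Pfaffians of a skew-symmetric $5\times5$ matrix of linear forms. It has rank $2$ over $K$, so it comes from a five-dimensional space $\cA_\xi\subset K^2$. The differentials of the Pfaffians at $w$ span $V(-2\xi w)$, so $\bigwedge^2\cA_\xi(-w)\to V(-2\xi w)$ is an isomorphism. Two $2\times3$ matrices of rank $2$ with the same minors differ by $\mathrm{SL}_2(K)$, and only $\pm1$ acts trivially on $\bigwedge^2\C^3$. So (G1) and (G2) hold for the symplectic group.

To prove (G3), pass to $X_\eta$. Here $Z=\PP^2$, so \eqref{wedge} gives $\cA_z\wedge\cA_z=\sum_wV(-2zw)$. Let $P$ be a prime divisor, and consider the least order of an element of $V(-2zw)$ along $P$. If $P$ is not defined over $k_z$, this order is zero by Proposition \ref{dP}(1). Otherwise it is independent of $w$. In both cases it equals the least order on $\cA_z\wedge\cA_z$. So $\cA_z(-w)$ and $\cA_z$ generate the same $\cO_P$-lattice $L_P\subset K^2$. Therefore $g=g_{zw}g_{wy}g_{yz}$ preserves every $L_P$.

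It also preserves $\cA_z(-wy)=\C s$, say $gs=cs$. Then $(g-c)v=(s\wedge v)\rho$ for some $\rho\in K^2$ and all $v$. The vector $s$ is primitive in every $L_P$, because the fiber of $\widehat X\dashrightarrow Z$ through $y$ has codimension $2$. So $s\wedge L_P=L_P\wedge L_P$, and hence $\rho\wedge L_P\subset\cO_P$. Thus $\rho\wedge v$ is constant for all $v\in\cA_z$. If $\rho\neq0$, two independent elements of $\cA_z(-w)$ lie in $K\rho$, which contradicts the isomorphism above. So $g=\pm1$, and we can glue.

\smallskip
\emph{The case $e=4$.} Now $Z$ is a quadric surface, and we apply Proposition \ref{lift} with $q+1$ in place of $q$. In its case (2), $Y$ would lie on a cone over the quintic scroll $\nu_3(\PP^2)_z$. Both have codimension $4$, so this is impossible. We thus get a pair $(A,B)$ of size $(q+2)\times(q+2)$. If $Z$ is smooth, we are done.

If $Z$ has rank $3$, rescale $V$ so that $A=B$. The net $A(-\xi)$ is dominant. Otherwise $A(-\xi)^2$ would project $Y$ onto a curve of degree at least $4$, with fibers of degree at least $2$ by Proposition \ref{dP}(1), whereas $\deg Y=6$. So $Y$ is a sextic divisor on a cone $\PP(1,1,1,2,\dots,2)$ over the Veronese surface. Its equation has weighted degree $3$:
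$$
a_1N_1+a_2N_2+a_3N_3=0,\qquad A(-\xi)=\langle a_1,a_2,a_3\rangle,\quad N_i\in V(-2\xi).
$$
By dominance, not all $N_i$ lie in $A(-\xi)^2$. Write $(N_i)$ as the cross product of $(a_i)$ with a vector $(a_i')\in K^3$, and let $\cA_\xi$ be spanned by the $(a_i,a_i')$ and the $(0,a_i)$. Then $\cA_\xi\wedge\cA_\xi\subset V$.

The space $\cA_\xi(-w)$ has a basis $(a,a'),(b,b'),(0,a),(0,b)$ with $\langle a,b\rangle=A(-\xi w)$. Modulo $A(-\xi)^2$, the function $N=ab'-a'b$ is proportional to $\sum a_i(w)N_i\neq0$. Hence $V(-2\xi w)=\langle a^2,ab,b^2,N\rangle$. Consider a second space of this shape, with $a'',b''$ in place of $a',b'$. Changing $a'',b''$ by elements of $\langle a,b\rangle$, we get $ab''-a''b=cN$. Then $(a'',b'')=\psi(a,b)+c(a',b')$. This is (G2) for the triangular group. An element of the stabilizer fixes $N$ modulo $\langle a,b\rangle^2$, so it has $c=1$, and then $\psi\in\C$. This is (G1).

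Let $(\psi,c)$ be the product in (G3), and choose the basis with $(a,a')\in\cA_{\eta z}(-wy)$. Then $\psi a+(c-1)a'\in\C a$. By Bertini's theorem, $\dv a$ has a single component $D$ not defined over $k_\eta$. By symmetry $D$ is defined over none of $k_{\eta zw},k_{\eta zy},k_{\eta wy}$, so $\psi$ is regular along $D$. If $c\neq1$, then $a'$ vanishes on $D$, and so do $a^2,ab,N$. Thus $D$ is contracted to a point of the surface $Z$. This is impossible, as $y\in D$. So $c=1$ and $\psi\in\C$.

The glued space $\cA$ has dimension $2q+4$, contains $0\oplus A$, and has first projection $A$. Its matrix has the block form in (4b).

\smallskip
\emph{The case $e\geq5$.} Let $M_\xi$ be the pair of Proposition \ref{dP}(3). Then $M_\xi(-w)$ is the unique presentation of $Z$, which is respectively $S(1,2)$, the Veronese surface, $S(2,2)$ or $S(2,3)$. So the $M_\xi$ glue to a pair $(A,B)$.

In case (a), $B(-\theta)$ is a dominant net. So a function multiplying $A(-\theta)$ into it is unique up to a constant. Lemma \ref{incl} gives $\psi A\subset B$, which is (4c) or the symmetric matrix of (4d).

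In case (b), let $T$ be the image of $\widehat X$ under $B$. Its projection from $q-1$ general points is the cubic scroll $S(1,2)$ if $e=6$, and the Veronese surface if $e=7$. General inner projections in codimension at least $2$ are birational, so $T$ is a surface of minimal degree, and it is not a cone. If $e=7$, then $\deg T\geq5$, so $T$ and its projections are covered by lines, a contradiction.

So $e=6$ and $\deg T=q+2$. Up to $\sim$, the space $A(-\xi)$ is the three-dimensional factor in the presentation of the cubic scroll. If $T$ were the Veronese surface, with $B\sim L^2$ and $q=2$, then $A(-z)\sim L$. This would give $L(-w)\sim A(-zw)\sim L(-z)$, which is false. So $T$ is a smooth scroll and $A(-\xi)\sim H^0(H-F)(-\xi)$. Lemma \ref{incl} gives $A\sim H^0(H-F)$, as in (4d).
\end{proof}

\subsection{The threefolds $Y_R$}

\begin{Prop}\label{three}
If $Y_0=Y_R$, then $S^q(X)$ is of quadric bundle type or of cubic type, and arithmetically Cohen--Macaulay of degree $d(4,q)$.
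\end{Prop}

\begin{proof}
By Lemma \ref{cone} we may assume that $Y=Y_R$, and that $\widehat X$, $X$, $Y$ and $Z=\PP^3$ are birational. Then $\dim V(-2\zeta)=4(q+1-|\zeta|)$. Let $E_z$ be the exceptional divisor over $z$, viewed as a valuation of $K$.

\smallskip
\emph{Step 1: a pencil on $X_\eta$.} Pass to $X_\eta$, and let $b$ be an $R$-valued coordinate on $X_z=Y_R$. In the coordinate $u=(b-b(w))^{-1}$ on $Z$, the divisor $E_w$ is the plane at infinity. By symmetry $E_z$ is also a plane of $Z$. Applying this at an auxiliary point, we may change $b$ by translations and an inversion so that $E_z=\{\lambda(b)=0\}$ with $\lambda$ linear.

Then $E_z$ is given in $Z$ by $\lambda(u^{-1})+c=0$, where $c=\lambda(b(w))\neq0$. Write $\lambda(u^{-1})=f/g$ with coprime forms, so that $\deg g=\deg f+1$ and $g$ divides $\det u$. The polynomial $f+cg$ is irreducible and defines a plane. So $f$ is constant and $g$ is a linear factor of $\det u$. Hence $\lambda$ is proportional to a character $\chi$.

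Thus the pencil of planes spanned by $E_z$ and $E_w$ is the pencil of level sets of $\chi(b)$. It is independent of $w$, and by symmetry of $z$. Call it $t\colon\widehat X\dashrightarrow\PP^1$, or $t_\eta$ when $\eta$ varies.

\smallskip
\emph{Step 2: comparing two projections.} We stay with $X_\eta$. Let $\cF_\zeta$ be the $\cO_{\PP^1}$-submodule of the constant sheaf $K$ generated by $V(-2\zeta)$. The bundle $\cF_z$ has rank $4$ by (R1). It has degree $4$, because $Y$ is normal and linearly normal.

Write $V(-2zw)=\langle s_0,s_1,y_1,y_2\rangle$, with $E_z=\{s_0=0\}$ and $E_w=\{s_1=0\}$, where the $y_i/s_1$ are the coordinates of $u$ other than $\chi$. By (R1), $\cF_z$ has the basis $s_1,y_1,y_2,\vartheta(y)/s_1$ away from $t(w)$. In the same way $\cF_w$ has a basis $s_0,y_1,y_2,\vartheta'(y)/s_0$ away from $t(z)$. Also $V(-2w)$ contains an element $f/s_0$, where $f$ is a quadratic form equal to $\vartheta'(y)$ modulo $s_0,s_1$.

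In the local coordinate $v=b-b(w)$, the function $s_1$ has order $3$, while $s_0$ and $y$ have leading forms $\chi(v^\#)$ and $y(v^\#)$ up to constants. Since $f/s_0$ is regular at $w$, (R2) gives $\vartheta'\in\C\vartheta$. Therefore $\cF_z$ away from $t(w)$, and $\cF_w$ away from $t(z)$, agree with a single bundle $\mathcal H\cong\cO(1)\oplus\cO^2\oplus\cO(-1)$ of degree $0$.

\smallskip
\emph{Step 3: a constant pencil.} Return to $X$, and suppose that $t=t_\eta$ is independent of $\eta$, as it is for $q=2$. We show by descending induction on $|\zeta|\leq q-2$ that $\cF_\zeta$ has rank $4$ and degree $4(q-|\zeta|)$, and agrees with $\cF_{\zeta z}$ away from $t(z)$.

By counting dimensions, $V(-2\zeta)=V(-2\zeta z)+V(-2\zeta w)$, so $\cF_\zeta=\cF_{\zeta z}+\cF_{\zeta w}$. The summands agree with $\cF_{\zeta zw}$ away from $t(w)$ and $t(z)$ respectively; for $|\zeta|=q-2$, read $\mathcal H$ for $\cF_{\zeta zw}$. The support of $\cF_\zeta/\cF_{\zeta z}$ is defined over $k_{\zeta z}$, so it misses $t(w)$. Hence $\deg\cF_\zeta=\deg\cF_{\zeta z}+\deg\cF_{\zeta w}-\deg\cF_{\zeta zw}$, which proves the assertion.

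So $V=H^0(\cF)$ with $\cF=\cF_\emptyset$ of degree $4q$, and $X$ is the birational image of a divisor of class $2H-mF$ in $\PP(\cF)$. The subsheaf $\cF_z$ has colength $4$, so it consists of all sections vanishing doubly at $z$. Let $\tau$ be a parameter at $t(z)$. In a suitable local basis of $\cF$, we have $z=(1:0:0:0)$ and the equation is
$$
f=x_0x_3+f'(\tau x_0,x_1,x_2,x_3),
$$
where $f'$ is a quadratic form with regular coefficients. Then $\cF_z$ has the basis $x'=(\tau^2x_0,\tau x_1,\tau x_2,x_3)$, and its primitive equation is
$$
\tau^2f=x_0'x_3'+f'(x_0',x_1',x_2',\tau x_3').
$$
So each tangential projection lowers $m$ by $2$. Since $m=2$ for the sextic $Y$, we get $m=2q$. This is the quadric bundle type.

These formulas show two more things. The map between the two quadric bundles is an isomorphism away from the fiber through $z$, and it contracts that fiber to the point $c=(0:0:0:1)$ over $\tau=0$. Moreover, $\tau^2\cF$ consists of the sections of $\cF_z$ vanishing doubly at $c$.

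\smallskip
\emph{Step 4: a moving pencil.} Suppose that $t_\eta$ depends on $\eta$. Write $\xi=\{z_1,\dots,z_{q-1}\}$, $\eta_i=\xi\setminus\{z_i\}$ and $t_i=t_{\eta_i}$. By the exchange principle and symmetry, the $t_i$ are pairwise distinct. They are pencils of characters of $R$, and field automorphisms permute them transitively. For $R=\C\times\C[\epsilon]/\epsilon^2$, the two such pencils have fibers of different ranks. Hence $R=\C^3$ and $q\in\{3,4\}$. After rescaling, $V(-2\xi)$ is the space of polynomials of degree at most one in each of three coordinates $t_1,t_2,t_3$.

Apply Step 3 to $X_{\eta_i}$. Let $D_i$ be the fiber of $t_i$ through $z_i$, which is contracted to a point $c_i\in Y$. For $j\neq i$, the divisor $D_i$ is not defined over $k_{\eta_j}$, since otherwise the pencil $t_i$ would be independent of $z_j$. So $D_i$ is a divisor on the quadric bundle of $X_{\eta_j}$ that is contracted in $Y$. Hence $D_i=D_j$, and the points $c_i$ coincide. Choose the coordinates so that this point is $(\infty,\infty,\infty)$.

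By the end of Step 3, $V(-2\eta_i)$ consists of the polynomials of degree at most $3$ in $t_i$ and at most $1$ in the other variables that vanish doubly at this point. The last condition says that the total degree is at most $3$. For $q=4$, these spaces span all $20$ monomials of degree at most $3$. For $q=3$, they span the $16$ such monomials of degree at most one in $t_3$. As $\dim V=4q+4$, this is the cubic type.

\smallskip
\emph{Step 5: the ideal.} A general inner projection of $Y$ is a rational quintic with elliptic curve sections. So it is a normal del Pezzo variety and not a cone over a curve. By Proposition \ref{mat}, each $S^q(X^w)$ has a good space of Pfaffians, and its derivative along $z$ is the one for $X_z$. Let $W$ be the sum of these spaces over generic $w$. Lemma \ref{link} and induction on $q\geq0$ show that $W$ is good.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
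The variety $Y$ is a projection of a scroll or a normal del Pezzo variety. Propositions \ref{proj}--\ref{three} cover all cases. The secant varieties of elliptic normal curves are arithmetically Gorenstein of degree $d(e,q)$ by \cite{BH,CK1}.
\end{proof}

\section{Comments}\label{comments}

\begin{Rmk}
For smooth $X$, Choe and Kwak deduce a decomposition $\cO_X(1)(-B)=L_1\otimes L_2$ from the presenting matrix \cite[Theorem 1.2 and Lemma 4.3]{CK2}. By Theorem \ref{min}, it also holds for $e=1$, with linear systems of dimension $q$, outside the two exceptional cases.
\end{Rmk}

\begin{Rmk}
The classification for $q\geq2$ differs from Fujita's in two ways. The surface $\nu_3(\PP^2)$ never occurs as $Y$, by the proof of Proposition \ref{mat}. The threefold $(\PP^1)^3$ gives an infinite series, and also two further varieties that exist only for $q=3$ and $q=4$. In particular, the example $S^4(\nu_3(\PP^3))$ of \cite{FH} is sporadic.
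\end{Rmk}

\begin{Rmk}
Two problems are not settled here. For $e=1$ and $Y$ a quadric of rank at least $5$, we show only that $S^q(X)$ is not of scroll type; we do not classify these hypersurfaces. Theorem \ref{main} does not cover $e\leq2$, where even for $q=1$ one meets arbitrary cubic hypersurfaces and complete intersections of two quadrics.
\end{Rmk}

\begin{thebibliography}{99}

\bibitem{BH} H.-C. Graf v. Bothmer and K. Hulek, \emph{Geometric syzygies of elliptic normal curves and their secant varieties}, Manuscripta Math. \textbf{113} (2004), 35--68.

\bibitem{BS} M. Brodmann and P. Schenzel, \emph{Arithmetic properties of projective varieties of almost minimal degree}, J. Algebraic Geom. \textbf{16} (2007), 347--400.

\bibitem{BE} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977), 447--485.

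\bibitem{CK1} J. Choe and S. Kwak, \emph{A matryoshka structure of higher secant varieties and the generalized Bronowski's conjecture}, Adv. Math. \textbf{406} (2022); arXiv:2103.02412.

\bibitem{CK2} J. Choe and S. Kwak, \emph{Determinantal characterization of higher secant varieties of minimal degree}, arXiv:2207.06851.

\bibitem{CR} C. Ciliberto and F. Russo, \emph{Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. \textbf{200} (2006), 1--50.

\bibitem{F1} T. Fujita, \emph{Projective varieties of $\Delta$-genus one}, in: Algebraic and Topological Theories, Kinokuniya, 1985, 149--175.

\bibitem{F2} T. Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.

\bibitem{FH} K. Furukawa and K. Han, \emph{On the prime ideals of higher secant varieties of Veronese embeddings of small degrees}, arXiv:2410.00652.

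\bibitem{HW} F. Hidaka and K. Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981), 319--330.

\bibitem{LO} J. M. Landsberg and G. Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties}, arXiv:1111.4567.

\bibitem{PR} L. Pirio and F. Russo, \emph{Varieties $n$-covered by curves of degree $\delta$}, Comment. Math. Helv. \textbf{88} (2013), 715--757.

\bibitem{Se} F. Severi, \emph{Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti}, Rend. Circ. Mat. Palermo \textbf{15} (1901), 33--51.

\end{thebibliography}

\end{document}
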